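# Word fibers, Hausdorff dimension and the length of profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Shalev proved that the fibers of word maps have dimension at most $d-\epsilon(w)$ in groups with infinitely many nonabelian upper composition factors. We extend this Hausdorff dimension bound to all profinite groups of infinite nonsolvable length. In the new case we obtain $\epsilon(w)=1/(3|w|)$, which is optimal up to a factor of 3. We also prove Larsen's conjecture that a probabilistic identity bounds the nonsolvable length, with a bound that is optimal up to an additive constant. Finally, we show that a probabilistic identity bounds the generalized Fitting height.

## 1. Introduction

Let $1\ne w\in F_d$ be a reduced word, of length $|w|$. For a finite group $G$ put
$$p_w(G)=\max_{z\in G}\,|w^{-1}(z)|/|G|^d .$$
Call a group *semisimple* if it is a direct product of nonabelian finite simple groups. The *nonsolvable length* $\lambda(G)$ is the least number of semisimple factors in a normal series with solvable or semisimple factors. Let $h^*(G)$ be the least length of a normal series with nilpotent or semisimple factors. It equals the generalized Fitting height up to a factor of 2.

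A *filtration* of a profinite group $G$ is a descending chain $(G_n)$ of open normal subgroups with $|G:G_n|\to\infty$. The *Hausdorff dimension* $\dim_H X$ of $X\subseteq G^d$ is the infimum of the $s$ for which $X$ has covers by cosets $x_jG_{n_j}^{\,d}$ with $\sum_j|G:G_{n_j}|^{-s}$ arbitrarily small. The group $G$ is *randomly free* if, for every $d$, almost every $d$-tuple freely generates a free group. Equivalently, $w^{-1}(1)$ has measure zero for all $w\neq1$.

### Previous results

* Larsen and Shalev [LS, Theorems 1.1 and 1.5] proved that if $G$ has infinitely many nonisomorphic nonabelian upper composition factors, then all fibers of $w$ have dimension at most $d-\epsilon(w)$, and $G$ is randomly free.
* Larsen conjectured that $p_w(G)\ge\rho>0$ bounds $\lambda(G)$ in terms of $w$ and $\rho$ [BS, Conjecture 1.2]. Bors and Shalev [BS] proved this for a class of words that includes all words of length at most 8.
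* For laws, that is for $\rho=1$, Fumagalli, Leinen and Puglisi [FLP2] proved $\lambda(G)<|w|$. The Fitting height of a finite solvable group with law $w$ is at most $5|w|$ [LP].
* Other results concern special families: tree automorphism groups and weakly branch groups [AV, A], and analytic groups and large pro-$p$ groups [KOTVW].

To my knowledge, for general $w$ and $\rho<1$, no bound was known on either the nonsolvable length or the Fitting height.

### New results

**Theorem A.** *Let $G$ be a profinite group. Suppose that*

1. *$G$ has infinitely many nonisomorphic nonabelian upper composition factors, or*
2. *the finite quotients of $G$ have unbounded nonsolvable length.*

*Then $G$ has a filtration such that, for all $d$, all $1\ne w\in F_d$ and all $z\in G$,*
$$\dim_H w^{-1}(z)\le d-\epsilon(w),$$
*where $\epsilon(w)>0$ depends only on $w$. If (1) fails, one can take $\epsilon(w)=1/(3|w|)$. If $G$ is countably based, the filtration can be chosen with trivial intersection.*

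The theorem applies to residually finite groups through their profinite completions. Case (1) is due to Larsen and Shalev; the rest is new.

Larsen and Shalev bound a lower box dimension, which in case (1) yields the Hausdorff bound. In §5 we show that under (2) the box dimension can equal $d$, so Hausdorff dimension proper is needed. The same example shows that $1/(3|w|)$ cannot be replaced by $c/|w|$ with $c>1$.

**Theorem B.** *For every $w\ne1$ there is $C(w)$ such that every finite group $G$ satisfies*
$$\lambda(G)\le \log_5\log_2\bigl(2/p_w(G)\bigr)+C(w).$$
*For every $w$, this is optimal up to the additive constant.*

This proves Larsen's conjecture. The next theorem controls the solvable layers as well.

**Theorem C.** *For every $w\neq1$ and $\rho>0$ there is $f(w,\rho)$ such that every finite group with $p_w(G)\ge\rho$ has $h^*(G)\le f(w,\rho)$.*

**Corollary D.** *A profinite group that is not randomly free has a finite series of closed normal subgroups in which each factor is pronilpotent or a Cartesian product of nonabelian simple groups of bounded order.*

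**Corollary E.** *A profinite group with no abelian upper composition factors either has finite exponent, or is randomly free and satisfies the conclusion of Theorem A. For such groups, the hypothesis of Theorem A is therefore also necessary.*

I do not know whether the dimension bound holds for all groups of infinite Fitting height. For them, Theorem C gives measure zero.

## 2. Tools

Groups act on the right, and random elements are uniform unless stated otherwise. We write $w_0=1,w_1,\dots,w_{|w|}=w$ for the prefixes of $w$. The idea of following a point along these prefixes appears in [A, FLP2]. We use the following known facts.

**(F1)** [LS, Theorems 1.8 and 5.2] For $w\ne1$ there are $N(w),\epsilon_0(w)>0$ with the following properties. If $T$ is nonabelian simple, $|T|\ge N(w)$ and $T^k\le G\le \operatorname{Aut}(T^k)$, then $p_w(G)\le|T^k|^{-\epsilon_0(w)}$. A finite group with such a composition factor $T$ has a quotient $Q$ with $|Q|\ge|T|$ and $p_w(Q)\le|Q|^{-\epsilon_0(w)}$.

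**(F2)** [FLP1, §2 and Theorem 5.6] The function $\lambda$ is subadditive in extensions. On a subdirect product it is the maximum over the factors. If $G\ne1$ has trivial solvable radical, then $\lambda(G)=1+\lambda(G/\operatorname{Soc}G)$. A permutation group of degree $k$ has $\lambda\le\log_5k$.

**(F3)** By the classification, $\operatorname{Out}(T)$ is solvable of order at most $\log_2|T|$ for every nonabelian finite simple group $T$ (cf. [LS, §5]).

**(F4)** [DM, §4.3] A finite primitive group has at most two minimal normal subgroups. They are isomorphic and transitive. The socle is either abelian, regular and self-centralizing, or semisimple with trivial centralizer. A primitive group of degree $a$ not containing $A_a$ has order less than $4^a$ [PS].

**(F5)** (Scott's lemma [S]) A subdirect product of nonabelian simple groups is a direct product of diagonal subgroups, supported on the parts of a partition of the coordinates.

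**(F6)** (Finner's inequality [F]) Let events $E_j$ be determined by independent random variables, with each variable affecting at most $r$ events. Then $\Pr(\bigcap E_j)\le\prod\Pr(E_j)^{1/r}$.

We also use two classical results. An automorphism of a nonabelian finite group inverts at most $3/4$ of its elements. The derived length of a solvable linear group is bounded in terms of the dimension (Zassenhaus).

## 3. Fixed points and nonabelian chief factors

Let $G$ be finite, and let $M=\prod_{\omega\in\Omega}T_\omega$ be a nonabelian chief factor with $T_\omega\cong T$. Let $C=C_G(M)$, and let $K\ge C$ be the kernel of the transitive action of $G$ on $\Omega$. We identify $M$ with the unique minimal normal subgroup of $G/C$. For a factor $M_i$ we write $T_i,\Omega_i,C_i,K_i$.

For $x\in G$, let $\operatorname{fix}_\Delta(x)$ be the proportion of points of a $G$-set $\Delta$ fixed by $x$. Let $\operatorname{cen}_M(x)$ be the proportion of $\omega\in\Omega$ such that $x$ centralizes $T_\omega$. Thus $\operatorname{cen}_M\le\operatorname{fix}_\Omega$.

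A *tower* is a sequence $M_1,\dots,M_n$ of nonabelian chief factors with $K_{i+1}\le C_i$. The subgroups $C_i$ then decrease, and every subsequence is again a tower.

**Lemma 1.**

(a) *If $G$ is not solvable, some $M$ has $\lambda(G/K)\ge\lambda(G)-1$. Hence $G$ has a tower of length $\lambda(G)$.*

(b) *In a tower, let $j\le i$, and let $N\trianglelefteq G$ with $N\not\le C_j$. Then the orbits of $N$ on $\Omega_i$ have size at least $5^{i-j}$. In particular $|\Omega_i|\ge5^{i-1}$.*

*Proof.* (a) We may assume that the solvable radical is trivial. Intersect the kernels $K$ over all minimal normal subgroups $M$. By (F3), the intersection is solvable modulo the socle, so it has nonsolvable length 1. Now apply (F2). To build a tower, take $M$ as its last term and continue in $G/K$.

(b) The group $NC_i/C_i$ has trivial radical and socle $M_i$. For $i>j$, its quotient by $M_i$ maps onto $NK_i/K_i$, which maps onto $NC_{i-1}/C_{i-1}$. By induction, $\lambda(NC_i/C_i)\ge i-j+1$ and $\lambda(NK_i/K_i)\ge i-j$. The groups induced by $N$ on its orbits in $\Omega_i$ are conjugate, so (F2) gives the claim. ∎

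Fix $b\ge60$ and put $\theta=1-b^{-4}$.

**Lemma 2.** *For every $\eta\in(0,1)$ there is $s=s(b,\eta)\geq 1$ with the following property. Let $P$ be a finite primitive group with normal subgroups $B<A$. Suppose that $A/B$ is a direct power of a nonabelian simple group $T$ with $|T|\le b$. For $x\in P$, let $\sigma(x)$ be the number of simple factors of $A/B$ not centralized by $x$. Then*
$$\sigma(x)\ge1\ \Rightarrow\ \operatorname{fix}(x)\le\theta,\qquad\quad \sigma(x)\ge s\ \Rightarrow\ \operatorname{fix}(x)\le\eta .$$

*Proof.* We prove the first implication together with the following statement.

$(*)$ If $\operatorname{fix}(x)>\eta$ and $Y$ is generated by $t$ conjugates of $x$, then the image $\bar Y$ of $Y$ in $\operatorname{Aut}(A/B)$ has $O_{b,\eta}(t^2)$ nonabelian composition factors.

*Abelian socle $U$.* If $x\ne1$ has a fixed point, then $\operatorname{fix}(x)=1/|[U,x]|\le1/2$. In $(*)$ we therefore have $|[U,Y]|\le\eta^{-t}$. The kernel of $Y$ on $[U,Y]$ is solvable, because it also centralizes $U/[U,Y]$ and $C_P(U)=U$. The group induced on $[U,Y]$ has order at most $2^{(t\log_2\eta)^2}$. This gives $(*)$.

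*Nonabelian socle.* Let $U=U_1\times\dots\times U_r$ be a minimal normal subgroup. Call $U_i$ *active* if $x$ does not normalize it, or if $U_i\cong T$ and $x$ does not centralize it.

Suppose $x$ fixes a point $\delta$. For $u\in U$, it fixes $\delta u$ exactly when $y(u):=uxu^{-1}x^{-1}\in U_\delta$. In coordinates,
$$y_i(u)=u_i\,\beta_i(u_{\pi i})^{-1},$$
where the permutation $\pi$ and the isomorphisms $\beta_i$ are induced by $x$.

The subgroup $U_\delta$ contains no $U_i$, since $U$ is transitive. Also $P_\delta$ permutes the $U_i$ transitively. So there are two cases.

* Every projection of $U_\delta$ is proper. Let $E_i$ be the event that $y_i(u)$ lies in the $i$th projection.
* By (F5), $U_\delta$ is a product of diagonals, each of length at least 2. Choose a fixed-point-free permutation $i\mapsto i'$ preserving their supports. Let $E_i$ be the event $y_i(u)=\gamma_i(y_{i'}(u))$, where $\gamma_i$ is the isomorphism linking these two coordinates.

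In both cases $E_i$ is necessary for $y(u)\in U_\delta$. Each event involves at most four coordinates of $u$, and each coordinate affects at most four events. We claim that $\Pr(E_i)\le\theta$ when $U_i$ is active.

Suppose $U_i\cong T$. The elements $y(u)$ generate $[U,x^{-1}]$, which contains $U_i$. The event $E_i$ confines $y(u)$ to a subgroup not containing $U_i$. So $E_i$ sometimes fails, and hence fails with probability at least $b^{-4}$.

Otherwise $\pi i\ne i$. In the first case, $y_i(u)$ is uniform, so $\Pr(E_i)\le1/2$. In the second case, if $u_i$ or $u_{\pi i}$ occurs only once in the equation, then $\Pr(E_i)=1/|U_i|$. If not, then $i'=\pi i$ and $\pi i'=i$. For fixed $u_{i'}$, the equation has the form $u_i\,c\,\tau(u_i)=c'$ with $\tau$ an automorphism. If $u_i$ and $u_it$ are both solutions, then $e\tau(t)e^{-1}=t^{-1}$, where $e=c\tau(u_i)$. Hence $\Pr(E_i)\le3/4$. This proves the claim.

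So $\operatorname{fix}(x)\le\theta$ if some factor of the socle is active. By (F6), $\operatorname{fix}(x)\le\theta^{\alpha/4}$ if $U$ has $\alpha$ active factors.

Let $P_0$ be the set of elements with no active factor in the socle. If $U_1\cong T$, then $P_0=1$. Otherwise $P_0$ is the kernel of the action on the set of simple factors of the socle, and by (F3) it has no composition factor $T$. In either case $P_0$ centralizes $A/B$. This proves the first implication.

In $(*)$, let $I$ be the set of factors that are active for some generator of $Y$. It is $Y$-invariant and has size $O_{b,\eta}(t)$. Then $|\bar Y|\le|YP_0/P_0|\le (b!)^{|I|}\,|I|!$, which gives $(*)$.

*The second implication.* Suppose $\operatorname{fix}(x)>\eta$ and $\sigma(x)\ge3\cdot2^e$. For $a\in A/B$, put $y(a)=axa^{-1}x^{-1}\in A/B$. Its $\omega$-coordinate depends only on $a_\omega$ and $a_{\omega x}$. It ranges over a set $Q_\omega$ containing 1, which generates $T_\omega$ if $x$ does not centralize $T_\omega$.

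Choose a set $J$ of $2^e$ noncentralized factors for which the sets $\{\omega,\omega x\}$ are disjoint. The coordinates of $y(a)$ in $J$ can then be prescribed independently. Choose $a_1,\dots,a_b$ so that the elements $y(a_j)_\omega$ exhaust $Q_\omega$ for each $\omega\in J$. Choose $a_{b+1},\dots,a_{b+e}$ so that the sets $\{j>b:y(a_j)_\omega=1\}$, for $\omega\in J$, are distinct.

The group generated by the $y(a_j)$ maps onto each $T_\omega$ with $\omega\in J$, and the kernels are distinct. So it maps onto $T^J$.

Let $Y$ be generated by $x$ and the elements $\tilde a_jx\tilde a_j^{-1}$, where $\tilde a_j\in A$ lifts $a_j$. The image of $Y\cap A$ is normal in $\bar Y$ and maps onto $T^J$. By $(*)$, $2^e=O_{b,\eta}\bigl((b+e+1)^2\bigr)$. So $e$ is bounded. ∎

The next lemma transfers information from an arbitrary action to a chief factor.

**Lemma 3.** *Let $M$ be a nonabelian chief factor with $|T|\le b$. Let $\Delta$ be a transitive $G$-set whose kernel lies in $C$. Then there is a nonempty set $S\subseteq\Omega$, with $G$-orbit $\Sigma$, such that for all $x\in G$ and $\eta\in(0,1)$,*
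$$\operatorname{fix}_\Delta(x)\le\theta\operatorname{fix}_\Sigma(x)+(1-\theta)\operatorname{cen}_M(x),\tag{3.1}$$
$$\operatorname{fix}_\Delta(x)\le\operatorname{cen}_M(x)+\eta+s(b,\eta)/|S|.\tag{3.2}$$

*Proof.* Let $L\trianglelefteq G$ be minimal subject to $L\not\le C$. Then $L$ is perfect and $L/(L\cap C)=M$.

Let $J\le L\cap C$ be the intersection of the maximal normal subgroups of $L$. In the semisimple group $L/J$, the subgroup $(L\cap C)/J$ has a unique normal complement, which is therefore $G$-invariant. Minimality of $L$ forces $J=L\cap C$.

A point stabilizer $G_\delta$ does not contain $L$. Choose $H\ge G_\delta$ maximal subject to $L\not\le H$. Then $H$ is a maximal subgroup of $X=HL$. Let $N$ be its core in $X$, so that $X/N$ is primitive.

The subgroup $L\cap N$ lies in a maximal normal subgroup of $L$, and that subgroup also contains $L\cap C$. Hence
$$L/(L\cap C)(L\cap N)=\prod_{\omega\in S}T_\omega$$
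for a nonempty $X$-invariant set $S$. This is a normal section of $X/N$, so Lemma 2 applies.

Let $x'$ be a random $G$-conjugate of $x$. Let $\sigma$ be the number of $\omega\in S$ such that $x'$ does not centralize $T_\omega$. We have
$$\operatorname{fix}_\Delta(x)\le\Pr(x'\in H)=\mathbb E\bigl[1_{x'\in X}\operatorname{fix}_{H\backslash X}(x')\bigr].$$
By Lemma 2, the integrand is at most $\theta\,1_{Sx'=S}+(1-\theta)(1-\sigma/|S|)$. It is also at most
$$\eta+1_{\sigma<s}\le\eta+(1-\sigma/|S|)+s/|S|.$$
Both bounds follow, since $\mathbb E(1-\sigma/|S|)=\operatorname{cen}_M(x)$. ∎

## 4. Covering a fiber

We now show that, at some level of any long tower, given elements centralize almost all the simple factors that they normalize.

**Proposition 4.** *For every $\eta\in(0,1)$ there is $m=m(b,\eta)$ with the following property. Let $M_1,\dots,M_m$ be a tower with all $|T_i|\le b$. Let $x$ be a random element of $G$ with any distribution. Then for some $i$,*
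$$\mathbb E\bigl[\operatorname{fix}_{\Omega_i}(x)-\operatorname{cen}_{M_i}(x)\bigr]\le\eta .$$

*Proof.* Suppose the inequality fails for every $i$. Put $\Phi(\Delta)=\mathbb E\operatorname{fix}_\Delta(x)\in[0,1]$. Choose $e\ge1$ with $5^e\ge4s(b,\eta/4)/\eta$.

Let $\Delta$ be transitive with kernel in $C_i$, where $i>e$. We find a transitive $\Delta'$ with kernel in $C_{i-e}$ such that
$$\Phi(\Delta')\ge\Phi(\Delta)+(1-\theta)\eta .$$
Apply Lemma 3 to $\Delta$ and $M_i$.

If $|S|\ge5^e$, then (3.2), with $\eta/4$ in place of $\eta$, gives $\Phi(\Delta)\le\Phi(\Omega_i)-\eta/2$. Take $\Delta'=\Omega_i$, whose kernel is $K_i\le C_{i-1}$.

If $|S|<5^e$, then the kernel of $\Sigma$ has an orbit of size less than $5^e$ on $\Omega_i$. By Lemma 1(b), it lies in $C_{i-e}$. By (3.1),
$$\Phi(\Delta)\le\theta\Phi(\Sigma)+(1-\theta)\Phi(\Omega_i)-(1-\theta)\eta .$$
So one of $\Sigma$ and $\Omega_i$ serves as $\Delta'$.

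Take an integer $r>1/((1-\theta)\eta)$ and put $m=er+1$. Starting from the regular action, $r$ such steps give $\Phi>1$, a contradiction. ∎

**Proposition 5.** *For every $\ell\ge1$ and $0<\kappa<1$ there is $m=m(b,\ell,\kappa)$ with the following property. Let $M_1,\dots,M_m$ be a tower with all $|T_i|\le b$, let $|w|=\ell$, and let $z\in G$. Then there are sets $E_i\subseteq(G/C_i)^d$, of density at most $|M_i|^{-\kappa/\ell}$, whose preimages cover $w^{-1}(z)$.*

*Proof.* Let $\eta>0$ be small. Let $E_i$ consist of the tuples $g\in(G/C_i)^d$ with $w(g)=zC_i$ and
$$\sum_{0\le j<j'\le\ell}\bigl(\operatorname{fix}_{\Omega_i}-\operatorname{cen}_{M_i}\bigr)\bigl(w_j(g)^{-1}w_{j'}(g)\bigr)\le\eta .$$
For a given $g\in w^{-1}(z)$, apply Proposition 4 with $\eta/\ell^2$ to $x=w_j(g)^{-1}w_{j'}(g)$, where the pair $j<j'$ is random. This shows that the preimages of the $E_i$ cover the fiber.

To bound the density, drop the index $i$, work in $G/C$, and put $k=|\Omega|$. Fix a coset of $M^d$ that meets $E$. Write its elements as $g_a=n_ah_a$ for $1\le a\le d$, with $h_a$ fixed and $n_a\in M$ random.

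The Schreier graph of $g$ on $\Omega$ is now fixed. Its edge $\omega\to\omega g_a$ carries the isomorphism $T_\omega\to T_{\omega g_a}$ induced by $g_a$. This isomorphism is an injective function of the $\omega$-coordinate of $n_a$. So the edge isomorphisms are independent, and each is uniform on $|T|$ values.

To each $\omega\in\Omega$ attach one equation.

* If $\omega w_0,\dots,\omega w_\ell$ are distinct, require the composite along this path to be the isomorphism induced by $z$.
* Otherwise take the first repetition $\omega w_j=\omega w_{j'}$, and require the composite along this closed subpath to be the identity.

Since $w$ is reduced, none of these paths uses an edge twice. So each equation holds with probability at most $1/|T|$. An edge and a position in $w$ determine the starting point $\omega$, so each edge occurs in at most $\ell$ equations.

If $g\in E$, all equations of the first kind hold. A failed equation of the second kind gives a factor $T_{\omega w_j}$ that $w_j^{-1}w_{j'}$ normalizes but does not centralize. Hence at most $\eta k$ equations fail. By (F6), the density of $E$ in the coset is at most
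$$\sum_{t\le\eta k}\binom kt\,|T|^{-(1-\eta)k/\ell}\le 2^{H(\eta)k}\,|T|^{-(1-\eta)k/\ell},$$
where $H$ is the binary entropy. For $\eta$ small in terms of $\ell$ and $\kappa$, this is at most $|T|^{-\kappa k/\ell}$. ∎

**Proof of Theorem B.** Let $b=\max(60,N(w))$, $m=m(b,|w|,1/2)$ and $n=\lambda(G)$. We may assume $n\ge m$. Consider the last $m$ terms of a tower of length $n$. By Lemma 1, each has order at least $60^{5^{n-m}}$.

If one of them has $|T_i|>b$, apply (F1) to $G/C_i$. Otherwise apply Proposition 5. In both cases,
$$p_w(G)\le m\cdot60^{-c\,5^{n-m}},\qquad c=\min\bigl(\epsilon_0(w),\,1/(2|w|)\bigr).$$
This rearranges to the stated bound.

For optimality, let $G$ be the $n$-fold iterated wreath product of $A_5$ in its natural action. Then $\lambda(G)=n$ and $p_w(G)\ge1/|G|\ge60^{-5^n/4}$. Hence $\lambda(G)\ge\log_5\log_2(2/p_w(G))-1$. ∎

## 5. Hausdorff dimension

We need towers in which $|G:C_i|$ is at most a fixed power of $|M_i|$.

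**Lemma 6.** *There is $B=B(b)$ with the following property. If the nonabelian composition factors of $G$ have order at most $b$, and $\lambda(G)\ge Bn$, then $G$ has a tower of length $n$ with $|G:C_i|\le|M_i|^3$ for all $i$.*

*Proof.* By (F3), $|K:C|\le|M|^{3/2}$. So it suffices to arrange $|G:K|\le|M|^{3/2}$. We claim that if this fails, then there is a nonabelian chief factor $M'$ with
$$|T'|>|T|\quad\text{and}\quad\lambda(G/K')\ge\lambda(G/K)-O_b(1).$$
Given the claim, start with the factor from Lemma 1(a). After at most $b$ replacements we reach a suitable last term $M_n$. We then continue in $G/K_n$.

To prove the claim, put $P=G/K$, $k=|\Omega|$ and $c=|T|^{3/8}>4$. Then $|P|>c^{4k}$. Take a maximal chain of block systems
$$\Omega=\Omega^0\to\Omega^1\to\dots\to\{\text{point}\}.$$
Let $N_j$ be the kernel of $P$ on $\Omega^j$. Let $P_j$ be the primitive group, of degree $a_j$, induced on a fiber of $\Omega^{j-1}\to\Omega^j$ by its stabilizer.

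Since $\sum_{j\ge1}(3/4)^{j-1}=4$, some $Q=N_j/N_{j-1}$ satisfies $|Q|>c^{(3/4)^{j-1}k}$. Write $a=a_j$. We have $|Q|\le|P_j|^{|\Omega^{j-1}|/a}$ and $|\Omega^{j-1}|\le2^{1-j}k$. Therefore
$$a\ge|P_j|^{1/a}>c^{(3/2)^{j-1}}.\tag{5.1}$$
By (F4), $P_j\ge A_a$. From $a!>c^a$ we get $a\ge9$ and $|A_a|>|T|$.

On each fiber, $Q$ induces a nontrivial normal subgroup of $P_j$, so it induces $A_a$ or $S_a$. By (F5), $M':=[Q,Q]$ is isomorphic to $A_a^r$, and its simple factors correspond to the parts of a $P$-invariant partition of $\Omega^j$. Thus $M'$ is a chief factor. Its set of simple factors is a quotient of the $G$-set $\Omega$, with fibers of size $k/r$.

Since $a!\le2b$, (5.1) bounds $j$ in terms of $b$. The group $Q$ embeds in $\operatorname{Aut}(A_a)^r$, so $(2b)^r\ge|Q|>4^{(3/4)^{j-1}k}$. Hence $k/r=O_b(1)$. The orbits of $K'/K$ on $\Omega$ have size at most $k/r$, so $\lambda(K'/K)=O_b(1)$. This proves the claim. ∎

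**Proof of Theorem A.** We build the filtration in stages $t=2,3,\dots$, starting from $G$. At stage $t$, let $N$ be the last term constructed so far. If $G$ is countably based, also intersect $N$ with the next member of a fixed base of open normal subgroups.

Suppose (1) fails, and let $b$ bound the orders of the nonabelian upper composition factors. Put $\kappa=1-1/t$ and $m=\max_{\ell\le t}m(b,\ell,\kappa)$. By (2) and Lemma 6, the finite quotients of $G$ contain arbitrarily long towers with $|G:C_i|\le|M_i|^3$. Discarding initial terms and using Lemma 1(b), we obtain such a tower of length $m$ with
$$|G:C_1|\ge(2m|G:N|)^t.$$
Append $N\cap C_1\ge\dots\ge N\cap C_m$ to the filtration.

Fix $w$ of length $\ell$, an element $z$, and $s>d-1/(3\ell)$. There is $\gamma>0$ such that $s\ge d-\kappa/(3\ell)+\gamma$ for all large $t$. By Proposition 5, $w^{-1}(z)$ has a cover that uses, for each $i\le m$, at most $|G:N|^d\,|G:C_i|^{d-\kappa/(3\ell)}$ cosets of $(N\cap C_i)^d$. For large $t$, the $s$-sum of this cover is at most
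$$m\,|G:N|^d\,|G:C_1|^{-\gamma}\le2^{-\gamma t}.$$
Hence $\dim_Hw^{-1}(z)\le d-1/(3\ell)$.

If (1) holds, list all nontrivial words so that each occurs infinitely often. For the word $w$ at stage $t$, (F1) gives an open normal subgroup $C$ with $|G:C|\ge(2|G:N|)^t$ and $p_w(G/C)\le|G:C|^{-\epsilon_0(w)}$. Append $N\cap C$, and repeat the calculation with $m=1$. ∎

**Example.** Let $X_0=1$, let $X_{n+1}=A_5\wr X_n$ be the regular wreath product, and let $G=\varprojlim X_n$. Then $G$ satisfies (2) but not (1). Its only open normal subgroups are the kernels of the maps $G\to X_n$.

Each $X_n$ lifts to a subgroup of $G$. So the image in $X_n$ of $\{x\in G:x^{30}=1\}$ contains the whole base group. Since $\log|X_{n-1}|/\log|X_n|\to0$, this fiber has full dimension in the box sense of [LS].

Next let $\ell$ be a power of 2. Some $X_{n_0}$ contains an element of order $\ell$. An element of order $\ell$ in $X_n$ acts on $X_n$ with $|X_n|/\ell$ cycles. It therefore has exactly $(|X_{n+1}|/|X_n|)^{1-1/\ell}$ lifts of order $\ell$. Choosing successive lifts uniformly defines a probability measure on $\{x:x^\ell=1\}$ that gives each level-$n$ coset mass $O(|X_n|^{-(1-1/\ell)})$. So this fiber has Hausdorff dimension at least $1-1/\ell$ for every filtration.

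## 6. Solvable normal subgroups

In this section $G$ is any finite group, $R$ is a solvable normal subgroup, and $g\in G^d$ is random. Put $R_0=R$, and let $R_{i+1}$ be the last term of the lower central series of $R_i$. Thus $[R_{i+1},R_i]=R_{i+1}$. The *depth* of a $G$-set or $G$-module is the least $n$ such that $R_n$ acts trivially on it.

We prove the following two statements by simultaneous induction on $\ell$. In each, the convergence is uniform over all the data, including $G$, $R$ and $p$.

**(P$_\ell$)** Let $\Delta$ be a transitive $G$-set, let $\delta,\delta'\in\Delta$, and let $w\ne1$ have length at most $\ell$. Then $\Pr(\delta\,w(g)=\delta')\to0$ as the depth of $\Delta$ tends to infinity.

**(L$_\ell$)** Let $V$ be an irreducible $\mathbb F_pG$-module and let $0\ne v\in V$. Let $a$ be a nonzero $\mathbb F_p$-linear combination of the prefixes of a reduced word of length at most $\ell$. Then $\Pr(v\,a(g)=0)\to0$ as the depth of $V$ tends to infinity.

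Statement (L$_0$) is trivial.

**Lemma 7.** *(L$_{\ell-1}$) implies (P$_\ell$).*

*Proof.* Let $\pi(n)$ and $\nu(n)$ be the suprema of the probabilities in (P$_\ell$) and (L$_{\ell-1}$), taken over depth at least $n$. Let $\Delta=H\backslash G$ have large depth $n$. We must bound $\Pr(w(g)\in Hz)$. Enlarging $H$ can only increase this probability.

Factor out $R_n$. Then $N=R_{n-1}$ is nilpotent and $N\not\le H$. So $H\cap N$ lies in a normal subgroup of $N$ of some prime index $p$. Replace $H$ by $HN'N^p$ and factor out $N'N^p$. Now $N$ is elementary abelian, and still $N\not\le H$.

Since $[N,R_{n-2}]=N$, the $p'$-part of the nilpotent group $R_{n-2}/N$ has no nontrivial fixed point on $N$. By coprimality, it has none on any $G$-chief factor of $N$.

Choose a chief factor $W=A/B$ of $G$ inside $N$ with $N\le HA$ and $N\not\le HB$. Replace $H$ by $HB$ and factor out $B$. Then
$$U:=H\cap W\ne W,\qquad [W,R_{n-2}]=W.$$
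In particular, the irreducible module $W^*$ has depth at least $n-1$.

Replace $g$ by $tg$, where $t\in W^d$ is random. Then $w(tg)=D_g(t)w(g)$ for a linear map $D_g:W^d\to W$. The event $w(tg)\in Hz$ requires $w(g)\in HWz$, and it confines $D_g(t)$ to one coset of $U$. Given $g$, the latter has probability at most
$$\frac{|\{f\in U^\perp:f\circ D_g=0\}|}{|W:U|}.$$

After inverting a variable if necessary, we may assume that $w$ ends with a generator $x$. On the coordinate belonging to $x$, the functional $f\circ D_g$ equals $f\,a(g)$, where $a$ is the Fox derivative
$$a=\sum_{j\text{th letter}=x}w_{j-1}\ -\sum_{j\text{th letter}=x^{-1}}w_j .$$
This involves only proper prefixes of $w$. The longest has coefficient 1, since $w$ is reduced. Applying (L$_{\ell-1}$) to each $f\ne0$ gives
$$\Pr(w(g)\in Hz)\le\frac{\Pr(w(g)\in HWz)}{|W:U|}+\nu(n-1).$$

Let $n'$ be the depth of $HW\backslash G$. If $n'\ge n/2$, the first term is at most $\pi(\lfloor n/2\rfloor)/2$.

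If $n'<n/2$, then $R_{n'}\le HW$ acts on $W/U$, and $R_{n-2}$ acts nontrivially. The induced group has Fitting height at least $n/2-1$. So $|W:U|\to\infty$, uniformly, as $n\to\infty$.

Therefore $\lim\pi(n)\le\frac12\lim\pi(n)$, and the limit is 0. ∎

**Lemma 8.** *(P$_\ell$) implies (L$_\ell$).*

*Proof.* Suppose not. Then there are $\varepsilon>0$ and a sequence of instances with depth $n\to\infty$ and $\Pr(v\,a(g)=0)\ge\varepsilon$. We pass to subsequences freely, and $o(1)$ refers to this sequence.

**Step 0: normalization.** Extend scalars to $\mathbb K=\overline{\mathbb F}_p$. The resulting module is completely reducible, and $R_{n-1}$ fixes no nonzero vector in it. Replace $V$ by an irreducible summand in which $v$ has a nonzero component. Replace $v$ by that component and $G$ by its image.

Now $R_n=1\ne R_{n-1}$. Nontrivial normal subgroups fix no nonzero vector, and nilpotent normal subgroups have order prime to $p$.

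After scaling $a$ and multiplying on the right by the inverse of a prefix, we may write
$$a=\sum_{j=0}^m\gamma_ju_j,\qquad u_0=1,\quad\gamma_0=1.$$
Here $1\le m\le\ell$, and we may take $m$ constant. We also write $a$ and $u_j$ for their values at $g$.

For $j\ge1$, the word $u_j$ is conjugate in $F_d$ to a nontrivial word of length at most $\ell$. Conjugate words have the same distribution on $G$, so (P$_\ell$) applies to $u_j$. Applying it to orbits of characters gives:

$(\dagger)$ Suppose $L\trianglelefteq G$ and $[L,R_r]=L$ for some $r\ge n/2-2$. Let $\chi\ne1$ and $\psi$ be linear characters of $L$. Then $\Pr(\chi^{u_j}=\psi)=o(1)$ for $j\ge1$, uniformly.

Indeed, $R_r$ does not fix $\chi$, so the orbit of $\chi$ has depth greater than $r$.

**Step 1: elimination.** We combine Dedekind's argument for the independence of characters with a standard Cauchy–Schwarz count of cubes.

Let $L\trianglelefteq G$, let $e:V\to Y$ be a homomorphism of $L$-modules, and put $y=ve$. Choose $t_1,\dots,t_m$ in turn, with $t_i$ uniform in a subgroup $L_i\le L$ that may depend on $g,t_1,\dots,t_{i-1}$. Assume that
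$$t_i^{u_j}\text{ and }t_{i'}^{u_{j'}}\text{ commute on }Y\quad\text{for all }i\ne i'\text{ and }0\le j,j'\le m.\tag{6.1}$$
Put $s_i=t_i^{u_i}t_i^{-1}$. Let $h\in L$ be uniform and independent of everything else. We claim that
$$\Pr\Bigl(yh\prod_{i=1}^m(1-s_i)=0\Bigr)\ge\varepsilon^{2^m}.\tag{6.2}$$

Let $Z_0=\{h\in L:vha=0\}$ and $Z_i=Z_{i-1}\cap Z_{i-1}t_i^{-1}$. The distribution of $g$ is invariant under conjugation, so the expected density of $Z_0$ is at least $\varepsilon$. By Cauchy–Schwarz over the cosets of $L_i$, the conditional expected density of $Z_i$ is at least the square of the density of $Z_{i-1}$. Hence $\Pr(h\in Z_m)\ge\varepsilon^{2^m}$.

Let $h\in Z_m$ and put $y_j=\gamma_j(vhu_j)e$. For every $E\subseteq\{1,\dots,m\}$ we then have
$$\sum_{j=0}^m y_j\prod_{i\in E}t_i^{u_j}=0.$$
Multiply by $\prod_{i\notin E}(-t_i^{u_i})$ and sum over $E$. By (6.1), the result is
$$\sum_{j=0}^m y_j\prod_{i=1}^m\bigl(t_i^{u_j}-t_i^{u_i}\bigr)=0.$$
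Every term with $j\ge1$ has a zero factor. The term $j=0$ is $yh\prod_i(1-s_i)\prod_it_i$. This proves (6.2).

Put $c=\lfloor n/2\rfloor$.

**Step 2: the case where $R_c$ does not centralize some abelian normal subgroup $A$.** The series $A,[A,R_{c-1}],[A,R_{c-1},R_{c-1}],\dots$ does not reach 1. Otherwise $R_{c-1}$ would induce a nilpotent group on $A$, and $R_c$ would act trivially.

So there is a nontrivial abelian $L\trianglelefteq G$ with $[L,R_{c-1}]=L$. Choose $L$ minimal. For a prime $q$ dividing $|L|$, the proper subgroup $L^q$ satisfies the same equation, so $L^q=1$.

Let $\mathcal A$ be the set of characters of $L$ that occur in $v$. They are all nontrivial. Use Step 1 with $Y=V$, $e$ the identity and $L_i=L$. The event in (6.2) says that each $\chi\in\mathcal A$ has $\chi(s_i)=1$ for some $i$. If $\chi^{u_i}\ne\chi$, then $\chi(s_i)$ is a uniform $q$th root of unity. There are three cases.

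* *$q\to\infty$.* Using a single $\chi$ and $(\dagger)$, the probability in (6.2) is at most $m/q+o(1)$.
* *$|\mathcal A|$ is bounded.* Fix $\psi\in\mathcal A$. If $va=0$, then $\psi=\chi^{u_j}$ for some $\chi\in\mathcal A$ and $j\ge1$. By $(\dagger)$, this has probability $o(1)$.
* *$q$ is constant and $|\mathcal A|\to\infty$.* Fix a large $r$, and choose $r$ characters in $\mathcal A$ that are independent over $\mathbb F_q$. With probability $1-o(1)$, no $u_i$ fixes a nontrivial character in their span. The $rm$ values $\chi(s_i)$ are then independent and uniform. So the probability in (6.2) is at most $(1-2^{-m})^r+o(1)$.

Each case gives a contradiction. From now on, $R_c$ centralizes every abelian normal subgroup of $G$.

**Step 3: a subgroup of class two.** We use a standard reduction of Hall–Higman type. Let $Q\ne1$ be a Sylow $q$-subgroup of the nilpotent group $R_{n-1}$. Let $D$ be generated by the $q'$-elements of $R_{n-2}$. Then $Q\le R_{n-1}\le D$. Since $[Q,R_{n-2}]=Q$, the group $D$ does not centralize $Q$.

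Choose $L\le Q$ minimal among the normal subgroups of $G$ not centralized by $D$. Then $[L,D]=L$. Indeed, otherwise $[L,D,D]=1$, and coprime action gives $[L,D]=1$. In particular, $(\dagger)$ applies to $L$.

The subgroup $Z=C_L(D)$ is central in $L$, since $L\le D$. It contains every proper $G$-invariant subgroup of $L$, so $W=L/Z$ is a chief factor. Since $D\le R_c$, the group $L$ is nonabelian. Also $R_c$ centralizes $Z$.

Choose an irreducible $L$-submodule $Y\le V$ and an $L$-projection $e:V\to Y$ with $y=ve\ne0$. The group $Z$ acts on $Y$ by a character $\zeta$. The formula
$$\langle x,x'\rangle=\zeta([x,x'])$$
defines an $R_c$-invariant alternating pairing on $W$, with values in the $q$th roots of unity. It is nontrivial because $L'$ fixes no nonzero vector.

Let $\bar W$ be $W$ modulo the radical of this pairing, and write $x\mapsto\bar x$ for the map $L\to\bar W$. The kernel of this map acts on $Y$ by scalars.

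Let $\Lambda=\bar W^*\le W^*$, a nonzero $R_c$-submodule. The nilpotent normal subgroup $R_{n-1}$ centralizes the chief factor $W$. So $R_{n-2}$ acts on $W^*$ as a nontrivial nilpotent normal subgroup of an irreducible group. It therefore acts as a $q'$-group with no nonzero fixed vector.

Hence $R_c$ induces on $\Lambda$ a group of Fitting height at least $n-1-c$. By Zassenhaus's theorem, $\dim\Lambda\to\infty$.

**Step 4: a rank bound.** Let $\sigma_i:L\to\bar W$ be the homomorphism $t\mapsto\overline{t^{u_i}t^{-1}}$. We claim that, with probability $1-o(1)$,
$$\dim\sigma_i(L)\ge\tfrac1{16}\dim\Lambda\qquad(1\le i\le m).\tag{6.3}$$

Write $u=u_i$. By duality, $r:=\dim\sigma_i(L)$ is the codimension in $\Lambda$ of the subspace fixed by $u$. Let $x\in R_{n-2}$. The element $[x,u]\in R_{n-2}$ fixes every $f\in\Lambda$ such that both $f$ and $fx^{-1}$ are fixed by $u$. So $1-[x,u]$ has rank at most $2r$ on $\Lambda$.

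Decompose $\Lambda\otimes\overline{\mathbb F}_q=\bigoplus_\alpha\Lambda_\alpha$ into irreducible $R_{n-2}$-modules. For each $\alpha$ there is a linear character $\chi_\alpha\ne1$ of $R_{n-2}$ such that
$$\chi_\alpha(x)\ne1\ \Rightarrow\ \operatorname{rank}(1-x)|_{\Lambda_\alpha}\ge\tfrac12\dim\Lambda_\alpha .$$
This is clear if $\dim\Lambda_\alpha=1$. Otherwise, since nilpotent groups are monomial, $\Lambda_\alpha$ is induced from a normal subgroup of prime index. Take $\chi_\alpha$ with this kernel. Elements outside the kernel permute the induced summands cyclically, which gives the rank bound.

Apply $(\dagger)$ to $R_{n-2}$, together with Markov's inequality. With probability $1-o(1)$, the summands with $\chi_\alpha^u\ne\chi_\alpha$ make up at least half of $\dim\Lambda$. For each of them, $\chi_\alpha([x,u])\ne1$ for at least half of all $x\in R_{n-2}$. Averaging over $x$ gives $2r\ge\frac18\dim\Lambda$, which is (6.3).

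**Step 5: conclusion.** Let $X\subseteq L$ be a fixed set of at most $2^m$ elements, empty unless specified below. Let $L_i$ consist of those $t\in L$ for which every $t^{u_j}$ pairs trivially with $X$ and with all $t_{i'}^{u_{j'}}$, $i'<i$.

Then (6.1) holds, and $|L:L_i|\le q^\mu$ for a constant $\mu$ depending only on $m$. Given the earlier choices, $\bar s_i$ is uniform in $\sigma_i(L_i)$. On the event (6.3), the dimension of this subspace tends to infinity.

Put $s_i'=hs_ih^{-1}$, which acts on $Y$ as $\langle s_i,h\rangle^{-1}s_i$. The event in (6.2) can be written as $y\prod_i(1-s_i')=0$.

*Case (a): $q\to\infty$.* With probability $1-o(1)$, all $\bar s_i$ are nontrivial. The $s_i$ are commuting diagonalizable operators on $Y$. Given them, choose a joint eigenspace in which $y$ has a nonzero component. The event forces one of the scalars $\langle s_i,h\rangle$ to take a prescribed value. So its probability is at most $m/q+o(1)$, contradicting (6.2).

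We may now assume that $q$ is constant. Let $\mathcal Y$ be the set of nonzero vectors $y\beta$, where $\beta\in\mathbb KL$ is supported on at most $2^m$ elements. For $y'\in\mathcal Y$, define the subspace
$$J(y')=\{\bar x\in\bar W:y'x\in\mathbb Ky'\}.$$

*Case (b): $\max_{y'\in\mathcal Y}\dim J(y')$ is bounded.* If the product in (6.2) vanishes, consider the first index $i$ at which it does so. Then $y'=yh\prod_{i'<i}(1-s_{i'})$ lies in $\mathcal Y$, and $\bar s_i\in J(y')$.

Given $g$, $h$ and $t_1,\dots,t_{i-1}$, the vector $y'$ is determined. On the event (6.3), $\bar s_i$ is then uniform in a subspace whose dimension tends to infinity. So the probability is $o(1)$, contradicting (6.2).

*Case (c): there is $y'=y\beta\in\mathcal Y$ with $\dim J(y')\to\infty$.* Let $X$ be the support of $\beta$. Fix a large constant $r$ and a subspace $J\le J(y')$ of dimension $r$. These choices do not depend on $g$.

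Each $s_i'$ commutes with $\beta$ on $Y$, so the event implies $y'\prod_i(1-s_i')=0$. Expanding the product gives $2^m$ nonzero vectors, each a joint eigenvector for the preimage of $J$ in $L$. If the characters $\langle s_i,\cdot\rangle|_J$ are independent, these vectors have distinct eigencharacters, so their sum is nonzero. The event therefore forces these $m$ characters to be dependent.

By $(\dagger)$, with probability $1-o(1)$ no $u_i$ fixes any of the $q^r-1$ nontrivial characters $\langle\cdot,x\rangle$ with $\bar x\in J$. In that case the homomorphism $t\mapsto\langle t^{u_i}t^{-1},\cdot\rangle|_J$ maps $L$ onto the dual of $J$. The image of $L_i$ then has order at least $q^{r-\mu}$.

So the probability of dependence is at most $mq^{m+\mu-r}+o(1)$. For large $r$, this contradicts (6.2). ∎

By Lemmas 7 and 8, (P$_\ell$) holds for every $\ell$.

## 7. Proofs of Theorem C and the corollaries

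**Proof of Theorem C.** Suppose $p_w(G)\ge\rho$. Then every quotient $\bar G$ has $p_w(\bar G)\ge\rho$. Apply (P$_{|w|}$) to the regular action of $\bar G$, with $R$ its solvable radical. The depth of this action is the Fitting height of $R$, which is therefore at most some $h_0(w,\rho)$.

Alternately factoring out the solvable radical and the socle gives a series of $G$ with $\lambda(G)$ semisimple factors and $\lambda(G)+1$ solvable factors. Each solvable factor is the radical of a quotient. Hence
$$h^*(G)\le\lambda(G)+(\lambda(G)+1)\,h_0(w,\rho),$$
and Theorem B bounds $\lambda(G)$. ∎

**Proof of Corollary D.** Some $w^{-1}(1)$ has measure $\rho>0$, so $p_w\ge\rho$ on every finite quotient. By Theorem C and (F1), these quotients have bounded $h^*$, and their nonabelian composition factors have bounded order.

Form a descending series of $G$ by alternately taking the smallest closed normal subgroup with pronilpotent quotient and the smallest with pro-semisimple quotient. This series commutes with passage to finite quotients. In each finite quotient it reaches 1 within $2h^*$ steps. So it reaches 1 in $G$ after finitely many steps. ∎

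**Proof of Corollary E.** If (1) or (2) of Theorem A holds, then every fiber has dimension less than $d$, and hence measure zero. Otherwise there are $n$ and $b$ such that every finite quotient has a series of at most $n$ semisimple factors, built from simple groups of order at most $b$. The exponent of $G$ then divides $(b!)^n$. ∎
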